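\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\HH{{\mathbb H}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\Large\bf Monotonicity of potential densities\\ and the Carasso--Kato problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a Bernstein function $\psi$ improving if subordination by $\psi$ turns every bounded $C_0$-semigroup on every Banach space into a holomorphic one. Carasso and Kato showed in 1991 that such a function must map the right half-plane into a shifted sector of half-angle less than $\pi/2$. The converse was known for complete Bernstein functions. Using the monotonicity of the potential density, we prove it for all special Bernstein functions, with the optimal angle. In this class it reduces to the test $\limsup_{r\to\infty}r\psi'(r)/\psi(r)<1$. The same holds when the L\'evy density is non-increasing. We also show that for general Bernstein functions the converse is false, however narrow the sector, and that so is its discrete analogue for Ritt operators.
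\end{abstract}

\section{Introduction}

Special subordinators are those whose potential measure has a non-increasing density on $(0,\infty)$ (see \cite{SV06,SV10,SSV}). Kyprianou, Rivero and Song \cite{KRS} showed that this property, together with exponential tilting, can replace complete monotonicity in the study of scale functions and of de Finetti's control problem. Complete monotonicity also underlies the best known results on a problem from operator theory: which subordinators make every semigroup holomorphic?

In this paper we carry the idea of \cite{KRS} over to that problem. We first fix notation and describe what is known.

Throughout, $\psi\not\equiv0$ is a Bernstein function,
$$
\psi(z)=a+bz+\int_{(0,\infty)}(1-e^{-zx})\,\nu(dx),
$$
where $a,b\ge0$ and $\int(1\wedge x)\,\nu(dx)<\infty$. It is holomorphic in $\HH=\{\re z>0\}$ and continuous on $\overline\HH$. On $(0,\infty)$ it is positive, non-decreasing and concave. Since $|1-e^{-z}|\le 2\wedge|z|\le4(1-e^{-|z|})$ on $\overline\HH$,
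\begin{equation}\label{upper}
|\psi(z)|\le4\psi(|z|),\qquad z\in\overline\HH.
\end{equation}
We set
$$
\iota(r)=\frac{r\psi'(r)}{\psi(r)}\in[0,1],\qquad r>0.
$$
If $\sup\iota\le\beta$, then $\psi(Kr)\le K^\beta\psi(r)$ for $K\ge1$ and $r>0$.

Let $\mu_t$ be the sub-probability measure on $[0,\infty)$ with Laplace transform $e^{-t\psi}$. The potential measure $U=\int_0^\infty\mu_t\,dt$ has Laplace transform $1/\psi$. The function $\psi$ is \emph{special} if its conjugate $z/\psi(z)$ is also a Bernstein function. By \cite[Theorem 2.1]{SV06} (see also \cite[Chapter 11]{SSV}), this holds if and only if
\begin{equation}\label{special}
U(dx)=u_0\delta_0(dx)+u(x)\,dx,\qquad u_0\ge0,\quad u\text{ non-increasing on }(0,\infty).
\end{equation}
It is \emph{complete} if $\nu$ has a completely monotone density. Complete Bernstein functions form a proper subclass of the special ones.

Now let $T=(T(x))_{x\ge0}$ be a bounded $C_0$-semigroup on a complex Banach space, with generator $-A$. The subordinate semigroup is
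$$
T^\psi(t)=\int_{[0,\infty)}T(x)\,\mu_t(dx),
$$
and its generator is denoted by $-\psi(A)$. We call $\psi$ \emph{improving} if $T^\psi$ is holomorphic for every such $T$. These are also known as Carasso--Kato functions. We call $\psi$ \emph{boundedly improving} if $T^\psi$ is always bounded holomorphic.

Write $\Sigma_\gamma=\{re^{i\phi}:r\ge0,\ |\phi|\le\gamma\}$. We use the following standard facts \cite[Section 3.7]{ABHN}. A $C_0$-semigroup $S$ with generator $-B$ is bounded holomorphic of angle $\pi/2-\gamma$ if and only if, for each $\theta<\pi-\gamma$, the operators $\lambda(\lambda+B)^{-1}$ exist and are uniformly bounded for $\lambda\in\Sigma_\theta\setminus\{0\}$. In that case $\sup_{t>0}t\|S'(t)\|<\infty$. It is holomorphic if and only if $e^{-\omega t}S(t)$ is bounded holomorphic for some $\omega\ge0$.

Yosida \cite{Yo} proved in 1960 that $z^\alpha$ is improving for $0<\alpha<1$. Carasso and Kato \cite{CK} showed that $\psi$ is improving exactly when $t\mapsto\mu_t$ is continuously differentiable in total variation with $\|\mu_t'\|=O(1/t)$ as $t\downarrow0$. The measures $\mu_t$ are rarely known, so one wants a criterion in terms of $\psi$. In that direction they found the necessary condition
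\begin{equation}\label{sector}
\omega+\psi(\HH)\subset\Sigma_\gamma\quad\text{for some }\omega\ge0\text{ and }\gamma<\pi/2.
\end{equation}
Sufficient conditions were later given by Fujita \cite{Fu}, using regular variation, and by Mirotin \cite{Mi}, using bounds on derivatives of $\psi$. Gomilko and Tomilov \cite{GT15} treated functions that continue holomorphically across the imaginary axis and obtained the following characterization.

\begin{thm}[\cite{GT15}]\label{GT}
Let $\psi$ be a complete Bernstein function and $0<\gamma<\pi/2$. Then $\psi(\HH)\subset\Sigma_\gamma$ if and only if $T^\psi$ is bounded holomorphic of angle $\pi/2-\gamma$ for every bounded $C_0$-semigroup $T$.
\end{thm}

There is a parallel problem in discrete time, introduced by Dungey \cite{Du} and studied further in \cite{GT18}. An operator $S$ is a \emph{Ritt operator} if $(\zeta-1)(\zeta-S)^{-1}$ exists and is uniformly bounded for $|\zeta|>1$. One asks for which probability generating functions $f$ the operator $f(S)$ is Ritt whenever $S$ is power bounded. Here too a sector condition, on $1-f$, is necessary.

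Theorem \ref{GT} leaves two questions, both of which have to our knowledge remained open. Is (\ref{sector}) sufficient for every Bernstein function? Is it sufficient for the special ones, which in general have no holomorphic continuation across the imaginary axis? We answer the first question negatively and the second affirmatively.

The paper is organized as follows. Section \ref{reg} shows how monotonicity of the potential density, or of the L\'evy density, controls $\psi$ on the imaginary axis. Section \ref{main} states the main results and discusses them. They are proved in Sections \ref{pf1} and \ref{pf2}. Two elementary lemmas are proved in the Appendix.

\section{Regularity of Laplace Exponents on the Imaginary Axis}\label{reg}

For a finite complex measure $m$ on $\R$ let $\widehat m(\xi)=\int e^{-i\xi x}m(dx)$, and let $\|m\|$ be its total variation. Put $I=\{\xi:1/2\le|\xi|\le2\}$. Let $\A$ be the set of restrictions to $I$ of such transforms, with the norm
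$$
\|f\|_\A=\inf\{\|m\|:\widehat m=f\text{ on }I\}.
$$
This is a commutative unital Banach algebra whose norm dominates the supremum norm. It contains every function that is smooth near $I$, in particular $\xi$ and $1/\xi$, and $\|e^{-i\xi y}\|_\A\le1$ for real $y$.

By Wiener's lemma \cite[Chapter VIII]{Ka}, an element of $\A$ without zeros on $I$ is invertible. Inversion is continuous, so we have the following uniform version.

\begin{itemize}
\item[(W)] If $\mathcal K\subset\A$ is relatively compact and $\inf_{f\in\mathcal K}\inf_I|f|>0$, then $\{1/f:f\in\mathcal K\}$ is relatively compact in $\A$, and in particular bounded.
\end{itemize}

We study $\psi$ one scale at a time through the functions
$$
g_r(\xi)=\frac{\psi(ir\xi)}{\psi(r)},\qquad \xi\in I,\ r>0.
$$
By (\ref{upper}) and concavity, $|g_r|\le8$. We say that $\psi$ is \emph{tame} if there is $C_0\ge1$ such that
\begin{itemize}
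\item[(T1)] $\{g_r:r>0\}$ is a relatively compact subset of $\A$;
\item[(T2)] $|g_r|\ge1/C_0$ on $I$ for all $r>0$;
\item[(T3)] $\|g_r-1\|_\A\le C_0\,\iota(r)$ for all $r>0$.
\end{itemize}
The principal result of this section is the following.

\begin{thm}\label{tamespecial}
If $\psi$ is special and $\sup\iota<1$, then $\psi$ is tame.
\end{thm}

The proof uses two lemmas, which are proved in the Appendix. Let
$$
\ell(z)=\frac{1-e^{-z}}z,\quad \ell(0)=1,\qquad w(y)=-y\ell'(y),\qquad E_y(\xi)=\ell(i\xi y).
$$
Note that $z\mapsto\ell(zy)$ is the Laplace transform of the uniform law on $(0,y)$.

\begin{lemma}\label{elem}
The map $y\mapsto E_y$ is continuous from $[0,\infty)$ to $\A$, and there is a constant $C$ such that
$$
\|E_y\|_\A\le C\ell(y),\qquad\|E_y-\ell(y)\|_\A\le Cw(y),\qquad y\ge0.
$$
Moreover, $y\mapsto(1-E_y)/(1-\ell(y))$ extends to a continuous map from $[0,\infty]$ to $\A$, with values $i\xi$ at $0$ and $1$ at $\infty$.
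\end{lemma}

\begin{lemma}\label{compact}
Let $G:[0,\infty)\to\A$ be bounded and continuous, and let $\mathcal P$ be a tight family of probability measures on $[0,\infty)$. Then $\{\int G\,dP:P\in\mathcal P\}$ is relatively compact in $\A$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{tamespecial}]
Put $\beta=\sup\iota$ and $F=1/\psi$. Then
\begin{equation}\label{Fscale}
F(r/K)\le K^\beta F(r),\qquad K\ge1,\ r>0.
\end{equation}
Take $u$ in (\ref{special}) to be right-continuous. Since $F(r)\ge u(\infty)/r$, letting $K\to\infty$ in (\ref{Fscale}) gives $u(\infty)=0$. Hence $U$ is a mixture of uniform laws: with $P=u_0\delta_0-y\,du(y)$, which is a positive measure,
\begin{equation}\label{mix}
F(z)=\int_{[0,\infty)}\ell(zy)\,P(dy),\qquad z\in\HH.
\end{equation}
We have $|\ell(z)|\le1\wedge(2/|z|)$ on $\overline\HH$, and $\int\ell\,dP=F(1)<\infty$. By dominated convergence, $\psi$ has no zero on $\overline\HH\setminus\{0\}$ and (\ref{mix}) holds there.

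Let $P_r$ be the image of $P/F(r)$ under $y\mapsto ry$. Then (\ref{mix}) and its derivative give
$$
f_r:=\frac1{g_r}=\int E_y\,P_r(dy),\qquad 1=\int\ell\,dP_r,\qquad\iota(r)=-\frac{rF'(r)}{F(r)}=\int w\,dP_r.
$$
By Lemma \ref{elem} the first integral converges in $\A$, and
\begin{equation}\label{fr}
\|f_r\|_\A\le C,\qquad\|f_r-1\|_\A=\Big\|\int(E_y-\ell(y))\,P_r(dy)\Big\|_\A\le C\iota(r).
\end{equation}
The first bound is (T2).

For $y\ge K\ge1$ we have $\ell(y)\le1/y\le(2/K)\ell(y/K)$. Therefore
$$
\int_{(K,\infty)}\ell\,dP_r\le\frac2K\,\frac{F(r/K)}{F(r)}\le2K^{\beta-1}.
$$
As $\beta<1$, the probability measures $\ell(y)P_r(dy)$ form a tight family. Lemma \ref{compact} with $G(y)=E_y/\ell(y)$ shows that $\{f_r\}$ is relatively compact. Since $|f_r|\ge1/8$, (W) gives (T1). Finally, $g_r-1=g_r(1-f_r)$, so (T3) follows from (T1) and (\ref{fr}).
\end{proof}

As in \cite{KRS}, log-convexity provides a large supply of examples. The potential densities in the next statement are of the type that arises in random covering of the half-line \cite{FFS}.

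\begin{corollary}\label{logconvex}
Let $u:(0,\infty)\to(0,\infty)$ be log-convex and integrable near $0$. Suppose that $x^pu(x)$ is non-increasing for some $p\in(0,1)$. Then $\psi(z)=\big(\int_0^\infty e^{-zx}u(x)\,dx\big)^{-1}$ is a tame special Bernstein function with $\sup\iota\le1-p$.
\end{corollary}

\begin{proof}
The function $u$ is the tail of the L\'evy measure of the Bernstein function $z/\psi(z)$. A Bernstein function whose L\'evy measure has a log-convex tail is special \cite[Theorem 2.4]{SV10}. Hence its conjugate $\psi$ is a special Bernstein function. From $u(Kx)\le K^{-p}u(x)$ we get $\psi(Kr)\le K^{1-p}\psi(r)$ for $K\ge1$, so $\sup\iota\le1-p$. Now apply Theorem \ref{tamespecial}.
\end{proof}

The mixture argument can also be applied to $\nu$ in place of $U$.

\begin{thm}\label{tamemono}
If $\nu$ has a non-increasing density, then $\psi$ is tame.
\end{thm}

\begin{proof}
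Writing $\nu$ as a mixture of uniform laws, we have $\psi(z)=a+bz+\int(1-\ell(zy))\,Q(dy)$ for a positive measure $Q$ on $(0,\infty)$. Let $Q_r$ be the image of $Q/\psi(r)$ under $y\mapsto ry$. Put $a_r=a/\psi(r)$ and $b_r=br/\psi(r)$. Then
$$
g_r-1=b_r(i\xi-1)-\int(E_y-\ell(y))\,Q_r(dy),\qquad\iota(r)=b_r+\int w\,dQ_r,
$$
and Lemma \ref{elem} gives (T3).

Let $G(y)=(1-E_y)/(1-\ell(y))$ for $y\in[0,\infty]$. Then $g_r$ is the integral of $G$ against the probability measure $b_r\delta_0+(1-\ell)Q_r+a_r\delta_\infty$. So $g_r$ lies in the closed convex hull of the compact set $G([0,\infty])$. This hull is compact by Mazur's theorem, which proves (T1).

For $\xi\in[1/2,2]$ and $0<y<\infty$,
$$
1-E_y(\xi)=\Big(1-\frac{\sin\xi y}{\xi y}\Big)+i\,\frac{1-\cos\xi y}{\xi y}.
$$
Thus $\re G+\im G$ is continuous and strictly positive on the compact set $[0,\infty]\times[1/2,2]$. Hence $\re g_r+\im g_r$ has a positive lower bound on $[1/2,2]$ that does not depend on $r$. Since $g_r(-\xi)=\overline{g_r(\xi)}$, (T2) follows.
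\end{proof}

If $\psi$ grows at least like a power, monotonicity can be replaced by a lower bound on the imaginary axis. We use this to show that our counterexample is sharp.

\begin{thm}\label{tamepower}
Suppose there are $c,\alpha>0$ such that $\psi(Kr)\ge cK^\alpha\psi(r)$ and $|\psi(ir)|\ge c\psi(r)$ for all $K\ge1$ and $r>0$. Then $\psi$ is tame.
\end{thm}

\begin{proof}
Condition (T2) is immediate, and $a=0$. Let $\nu_r$ be the image of $\nu/\psi(r)$ under $y\mapsto ry$, and put $b_r=br/\psi(r)$. The map $G(y)=i\xi E_y/\ell(y)$ is bounded and continuous by Lemma \ref{elem}. The function $g_r$ is its integral against the probability measure $b_r\delta_0+(1-e^{-y})\nu_r(dy)$. These measures are tight, because
$$
\nu_r(K,\infty)\le2\psi(r/K)/\psi(r)\le2/(cK^\alpha).
$$
So (T1) holds by Lemma \ref{compact}. Choose $K>1$ with $cK^\alpha\ge2$. By concavity, $(K-1)r\psi'(r)\ge\psi(Kr)-\psi(r)\ge\psi(r)$. Hence $\inf\iota>0$, and (T3) follows from (T1).
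\end{proof}

We close this section by relating the sector condition to $\iota$.

\begin{prop}\label{index}
\begin{itemize}
\item[(i)] If $\omega+\psi(\HH)\subset\Sigma_\gamma$ with $\omega\ge0$ and $0<\gamma<\pi/2$, then $r\psi'(r)\le(2\gamma/\pi)(\omega+\psi(r))$ for all $r>0$.
\item[(ii)] If $\psi$ is tame and $\sup\iota<1$, then $\psi(\HH)\subset\Sigma_\gamma$ for some $\gamma<\pi/2$.
\end{itemize}
\end{prop}

\begin{proof}
(i) The function $h=(\omega+\psi)^{\pi/(2\gamma)}$ maps $\HH$ into $\overline\HH$ and is positive on $(0,\infty)$. The Schwarz--Pick lemma gives $rh'(r)\le h(r)$, which is the claim.

(ii) Put $\beta=\sup\iota$. Since $\psi(r)\le r^\beta\psi(1)$ for $r\ge1$, we have $b=0$. Fix $r>0$ and $K\ge1$. Then
$$
\int(1\wedge Krx)\,\nu(dx)\le2\psi(Kr)\le2K^\beta\psi(r).
$$
Split $\im\psi(ir)=\int\sin(rx)\,\nu(dx)$ at $x=1/(Kr)$. On the lower part use $|\sin rx|\le rx$. On the upper part use the Cauchy--Schwarz inequality and $\sin^2\le2(1-\cos)$. This gives
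$$
|\im\psi(ir)|\le2K^{\beta-1}\psi(r)+2\big(K^\beta\psi(r)\re\psi(ir)\big)^{1/2}.
$$
With $v=\re\psi(ir)/\psi(r)$, condition (T2) now yields
$$
1/C_0\le v+2K^{\beta-1}+2(K^\beta v)^{1/2}.
$$
Choose $K$ with $2K^{\beta-1}\le1/(2C_0)$. Then $v$ has a positive lower bound independent of $r$. Together with (\ref{upper}), this shows that $\psi(i\R)\subset\Sigma_\gamma$ for some $\gamma<\pi/2$.

For $|\phi|\le\pi/2-\gamma$, the function $\exp(-e^{i\phi}\psi)$ is bounded by $1$ on $i\R$. By (\ref{upper}) it is bounded by $\exp(4\psi(1)(1+|z|^\beta))$ on $\overline\HH$. As $\beta<1$, the Phragm\'en--Lindel\"of principle shows that it is bounded by $1$ on $\HH$. Hence $\psi(\HH)\subset\Sigma_\gamma$.
\end{proof}

\section{The Carasso--Kato problem}\label{main}

Our first main result identifies the improving functions in two large classes.

\begin{thm}\label{positive}
Suppose that $\psi$ is special, or that $\nu$ has a non-increasing density.
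\begin{itemize}
\item[(a)] The following are equivalent: (i) $\psi$ is improving; (ii) condition (\ref{sector}) holds; (iii) $\limsup_{r\to\infty}\iota(r)<1$.
\item[(b)] The following are equivalent: (i) $\psi$ is boundedly improving; (ii) condition (\ref{sector}) holds with $\omega=0$; (iii) $\sup\iota<1$.
\item[(c)] Let $0<\gamma<\pi/2$. Then $\psi(\HH)\subset\Sigma_\gamma$ if and only if $T^\psi$ is bounded holomorphic of angle $\pi/2-\gamma$ for every bounded $C_0$-semigroup $T$.
\end{itemize}
\end{thm}

The second shows that the sector condition alone is not sufficient, in continuous or in discrete time.

\begin{thm}\label{negative}
Let $0<p<q<1$.
\begin{itemize}
\item[(a)] There is a Bernstein function $\psi$ that is not improving, although $\psi(\HH)\subset\Sigma_{q\pi/2}$ and
\begin{equation}\label{powers}
\cos(p\pi/2)\,|z|^p\le|\psi(z)|\le|z|^p+|z|^q,\qquad z\in\overline\HH.
\end{equation}
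\item[(b)] There is a probability generating function $f(\zeta)=\sum_{k\ge0}f_k\zeta^k$ with $f_0,f_1>0$, and a constant $C$, such that
$$
1-f(\zeta)\in\Sigma_{q\pi/2},\qquad|1-f(\zeta)|\le C(1-|f(\zeta)|),\qquad|\zeta|\le1,
$$
but $f(S)$ is not a Ritt operator when $S$ is the shift on $\ell^1(\Z)$.
\end{itemize}
\end{thm}

Some remarks are in order before the proofs.

\begin{enumerate}
\item Theorem \ref{positive}(c) contains Theorem \ref{GT}. It needs no continuation or differentiability of $\psi$ on the imaginary axis. All functions in Corollary \ref{logconvex} are boundedly improving. For instance, one may take
$$
u(x)=\max(x^{-2/3},x^{-1/3}).
$$
This $u$ is not completely monotone, so the corresponding $\psi$ is not complete.

\item Conditions (iii) involve only the positive half-line. If $\psi$ is as in Theorem \ref{positive} and is regularly varying at infinity with index $\alpha$, then $\iota(r)\to\alpha$. So $\psi$ is improving exactly when $\alpha<1$. If $\psi$ is special, passing to the conjugate replaces $\iota$ by $1-\iota$. So the conjugate is improving exactly when $\liminf_{r\to\infty}\iota(r)>0$.

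\item Theorem \ref{negative}(a) is sharp, in that $p=q$ is impossible. In that case (\ref{powers}) implies the hypotheses of Theorem \ref{tamepower}, and Proposition \ref{holo} below shows that $\psi$ is boundedly improving. By Proposition \ref{index}(i), the counterexample also satisfies $\sup\iota\le q$. Thus neither (ii) nor (iii) characterizes improving functions in general. We do not claim a criterion in terms of $\psi$ that is valid for every Bernstein function.

\item Two ideas are taken from \cite{KRS} and the work of Song and Vondra\v cek: working with the monotone potential density, and using the fact that exponential tilting preserves this monotonicity. The dyadic decomposition in Section \ref{pf1} is standard in multiplier theory. Local forms of Wiener's lemma were used to bound Volterra resolvents in \cite{SW,JSW}.

\item In the counterexample, the position of the subordinator nearly determines the time. This phenomenon is familiar from singular infinitely divisible laws \cite[Section 27]{Sa}, and Sun \cite{Sun} has recently used it in connection with Hunt's hypothesis. Here it has to be combined with the sector condition and with (\ref{powers}).
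\end{enumerate}

\section{Proof of Theorem \ref{positive}}\label{pf1}

We first bound the resolvent measures of a tame function, assuming that they exist.

\begin{lemma}\label{apriori}
Let $\psi$ be tame with $\psi(\HH)\subset\Sigma_\gamma$, where $0<\gamma<\pi/2$, and let $0<\theta<\pi-\gamma$. There is a constant $C_*$ with the following property. If $\lambda\in\Sigma_\theta\setminus\{0\}$ and $R$ is a finite complex measure with $\widehat R(\xi)=1/(\lambda+\psi(i\xi))$ for all $\xi\in\R$, then $\|R\|\le C_*/|\lambda|$.
\end{lemma}

\begin{proof}
All constants below are independent of $\lambda$ and $r$. With $\delta=\cos((\theta+\gamma)/2)>0$ we have
\begin{equation}\label{angle}
|\lambda+\psi(z)|\ge\delta\,(|\lambda|+|\psi(z)|),\qquad z\in\overline\HH.
\end{equation}
Put
$$
m(\xi)=\frac\lambda{\lambda+\psi(i\xi)},\qquad M(r)=\frac\lambda{\lambda+\psi(r)},\qquad N(r)=|\lambda|+\psi(r).
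$$

\emph{One scale.} Consider the functions $h_{r,\lambda}=(\lambda+\psi(r)g_r)/N(r)$. By (T1) they form a relatively compact subset of $\A$. By (\ref{angle}) and (T2), $|h_{r,\lambda}|\ge\delta/C_0$ on $I$. So (W) gives $\|1/h_{r,\lambda}\|_\A\le C_1$. On $I$ we have
$$
m(r\xi)-M(r)=\frac{\lambda\psi(r)\,(1-g_r(\xi))}{(\lambda+\psi(r))\,N(r)\,h_{r,\lambda}(\xi)}.
$$
Hence, by (T3) and (\ref{angle}),
$$
\|m(r\,\cdot)-M(r)\|_\A\le C_2\,\frac{|\lambda|\,r\psi'(r)}{N(r)^2}\le2C_2\int_{r/2}^r\frac{|\lambda|\psi'(s)}{N(s)^2}\,ds.
$$
The second inequality holds because $\psi'$ is non-increasing and $N$ is non-decreasing.

\emph{Summing the scales.} Since $N'=\psi'$ and $N\ge|\lambda|$, we have $\int_0^\infty|\lambda|\psi'N^{-2}\,ds\le1$. Writing $M_k=M(2^k)$, we obtain
\begin{equation}\label{sum1}
\sum_{k\in\Z}\|m(2^k\cdot)-M_k\|_\A\le2C_2.
\end{equation}
Similarly, (\ref{angle}) gives
\begin{equation}\label{sum2}
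|M_k|\le\delta^{-1},\qquad\sum_{k\in\Z}|M_{k+1}-M_k|\le\int_0^\infty|M'(s)|\,ds\le\delta^{-2}.
\end{equation}

If $f$ is the Fourier transform of a measure, write $\|f\|_*$ for the total variation of that measure. This norm is invariant under dilations. Fix a smooth function $\varphi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Put $\varphi_k(\xi)=\varphi(2^{-k}\xi)$. The function $\chi=\varphi_0-\varphi_{-1}$ is supported in $I$, so $\|\chi f\|_*\le\|\chi\|_*\|f\|_\A$ for $f\in\A$. Let
$$
m_n:=(\varphi_n-\varphi_{-n-1})\,m=\sum_{k=-n}^n\chi(2^{-k}\cdot)(m-M_k)+\sum_{k=-n}^nM_k(\varphi_k-\varphi_{k-1}).
$$
We bound the first sum by (\ref{sum1}), and the second by summation by parts and (\ref{sum2}). The result is
$$
\|m_n\|_*\le2C_2\|\chi\|_*+(2\delta^{-1}+\delta^{-2})\|\varphi\|_*=:C_*.
$$
Now $m_n\to m$ boundedly on $\R\setminus\{0\}$. By Parseval's formula and dominated convergence, $|\lambda\int g\,dR|\le C_*\sup|g|$ for every Schwartz function $g$. This proves the lemma.
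\end{proof}

\begin{prop}\label{holo}
Let $\psi$ be tame with $\psi(\HH)\subset\Sigma_\gamma$, where $0<\gamma<\pi/2$. Then $T^\psi$ is bounded holomorphic of angle $\pi/2-\gamma$ for every bounded $C_0$-semigroup $T$.
\end{prop}

\begin{proof}
Fix $T$ and $0<\theta<\pi-\gamma$. Put $C_T=\sup_x\|T(x)\|$. The map $R\mapsto T[R]=\int T(x)\,R(dx)$ is a homomorphism on the convolution algebra of finite complex measures on $[0,\infty)$, and $\|T[R]\|\le C_T\|R\|$.

Call $\lambda\in\Sigma_\theta\setminus\{0\}$ \emph{good} if there is such a measure $R_\lambda$ with
$$
\widehat R_\lambda(\xi)=\frac1{\lambda+\psi(i\xi)}\quad(\xi\in\R),\qquad T[R_\lambda]=(\lambda+\psi(A))^{-1}.
$$
Every $\lambda>0$ is good, with $R_\lambda=\int_0^\infty e^{-\lambda t}\mu_t\,dt$.

If $\lambda_0$ is good, then $\|R_{\lambda_0}\|\le C_*/|\lambda_0|$ by Lemma \ref{apriori}. Let $\lambda\in\Sigma_\theta\setminus\{0\}$ satisfy $|\lambda-\lambda_0|<|\lambda_0|/C_*$. Then the series
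$$
R_\lambda=\sum_{n\ge0}(\lambda_0-\lambda)^nR_{\lambda_0}^{*(n+1)}
$$
converges absolutely and has the required Fourier transform. Its image under $T[\cdot]$ is the absolutely convergent Neumann series for $(\lambda+\psi(A))^{-1}$. So $\lambda$ is good.

Moving along the circle of radius $|\lambda|$, we reach any $\lambda\in\Sigma_\theta\setminus\{0\}$ from $|\lambda|$ in finitely many such steps. Thus every such $\lambda$ is good, and $\|\lambda(\lambda+\psi(A))^{-1}\|\le C_TC_*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{positive}]
\emph{Necessity of the sector conditions.} This is due to \cite{CK}, and we recall the reason. Let $T(x)$ be multiplication by $e^{-xz}$ on $L^2(\HH)$, with area measure. Then $\psi(A)$ is multiplication by $\psi$, and its spectrum contains $\psi(\HH)$. This gives (i)$\Rightarrow$(ii) in (a) and in (b), and the ``if'' part of (c).

\emph{Parts (b) and (c).} Proposition \ref{index}(i) gives (ii)$\Rightarrow$(iii). If (iii) holds, then $\psi$ is tame by Theorem \ref{tamespecial} or Theorem \ref{tamemono}, so (ii) holds by Proposition \ref{index}(ii). In particular, $\psi$ is tame whenever $\psi(\HH)\subset\Sigma_\gamma$ with $\gamma<\pi/2$. Proposition \ref{holo} then gives the ``only if'' part of (c), and with it (ii)$\Rightarrow$(i).

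\emph{Part (a).} Assume (ii). If $\psi$ is unbounded, then (iii) follows from Proposition \ref{index}(i). If $\psi$ is bounded, then $r\psi'(r)\le2(\psi(r)-\psi(r/2))\to0$, and again (iii) holds.

Now assume (iii), and choose $s>0$ with $\sup_{r\ge s}\iota(r)<1$. The tilted function $\psi_s=\psi(\cdot+s)$ is a Bernstein function with L\'evy measure $e^{-sx}\nu(dx)$ and potential measure $e^{-sx}U(dx)$. By (\ref{special}), it inherits the hypothesis of the theorem from $\psi$. Moreover,
$$
\frac{r\psi_s'(r)}{\psi_s(r)}\le\iota(r+s),\qquad r>0.
$$
So $\psi_s$ is boundedly improving by (b).

The difference $\psi_s-\psi$ is the Laplace transform of the finite measure $\sigma=bs\,\delta_0+(1-e^{-sx})\nu(dx)$. Hence
$$
T^\psi(t)=T^{\psi_s}(t)\exp(t\,T[\sigma]),
$$
where $T[\sigma]$ is a bounded operator commuting with $T^{\psi_s}$. Therefore $T^\psi$ is holomorphic.
\end{proof}

\section{Proof of Theorem \ref{negative}}\label{pf2}

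Write $1-(1-\zeta)^q=\sum_{k\ge1}\pi_k\zeta^k$, where $\pi_k>0$ and $\sum\pi_k=1$. Let $Y$ be the compound Poisson process with L\'evy measure $\sum\pi_k\delta_k$. It is integer valued and $\P(Y_t=0)=e^{-t}$. Its Laplace exponent $(1-e^{-z})^q$ maps $\overline\HH$ into $\Sigma_{q\pi/2}$ and has modulus at most $|z|^q$ there.

Fix integers $L_n\ge2$ with $\P(Y_2\ge L_n)\le n^{-2}$, and let $Y^{n,j}$ be independent copies of $Y$. Given $\tau_n,\eps_n>0$, put
$$
Z^n_t=\eps_n\sum_{j=1}^nL_n^j\,Y^{n,j}_{t/\tau_n},\qquad\psi_n(z)=\frac1{\tau_n}\sum_{j=1}^n\big(1-e^{-\eps_nL_n^jz}\big)^q.
$$
Thus $Z^n$ is a compound Poisson process with jump rate $n/\tau_n$ and Laplace exponent $\psi_n$, and $\psi_n(\overline\HH)\subset\Sigma_{q\pi/2}$.

\begin{lemma}\label{digits}
Let $X$ be a subordinator, and let $\mu_t$ be the law of $X_t$. Suppose that for each $n$ we can write $X=Z^n+V^n$, where $V^n$ is a subordinator and $\P(V^n_{2\tau_n}\ge\eps_n)\to0$. Then $\|\mu_{s\tau_n}-\mu_{\tau_n}\|\to2$ for every $s\in(1,2]$.
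\end{lemma}

\begin{proof}
For $x\ge0$, let $D_n(x)$ be the proportion of zeros among the coefficients of $L_n^1,\dots,L_n^n$ in the base-$L_n$ expansion of $\lfloor x/\eps_n\rfloor$.

With probability tending to one, $V^n_{2\tau_n}<\eps_n$ and $Y^{n,j}_2<L_n$ for all $j\le n$. On this event, for $s\in[1,2]$ and $x=X_{s\tau_n}$, those coefficients are exactly $Y^{n,1}_s,\dots,Y^{n,n}_s$. By Chebyshev's inequality, $D_n(X_{s\tau_n})\to e^{-s}$ in probability.

Fix $s\in(1,2]$. The set $\{D_n>(e^{-1}+e^{-s})/2\}$ then has $\mu_{\tau_n}$-measure tending to $1$ and $\mu_{s\tau_n}$-measure tending to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{negative}]
(a) Fix $\rho\in(p,q)$, and put $\eps_n=\tau_n^{1/\rho}$ and $\tau_0=\eps_0=1$. On $\overline\HH$ we have
$$
|\psi_n(z)|\le\eta_n|z|^q,\qquad\text{where }\eta_n=nL_n^{nq}\,\tau_n^{q/\rho-1}.
$$
Since $q>\rho$, we can choose $\tau_n<\tau_{n-1}/2$ inductively so that
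\begin{equation}\label{choice}
2\tau_n\sum_{1\le k<n}\frac k{\tau_k}\le\frac1n,\qquad\eta_n\le2^{-n}\eps_{n-1}^q.
\end{equation}
Let $Z^0$ be an independent subordinator with Laplace exponent $z^p$. As $\sum\eta_n\le1$, the sum $X=\sum_{n\ge0}Z^n$ is a subordinator, with Laplace exponent
$$
\psi(z)=z^p+\sum_{n\ge1}\psi_n(z).
$$
Every term takes values in $\Sigma_{q\pi/2}$, and hence so does $\psi$. The bounds (\ref{powers}) follow from $\re\psi\ge\re z^p$ and $\sum\eta_n\le1$.

Put $V^n=X-Z^n$. By (\ref{choice}), the probability that one of $Z^1,\dots,Z^{n-1}$ jumps before time $2\tau_n$ is at most $1/n$. Also by (\ref{choice}), the remaining part $W^n=Z^0+\sum_{k>n}Z^k$ has Laplace exponent at most $r^p+\eps_n^qr^q$ at $r>0$. Hence
$$
\P(W^n_{2\tau_n}\ge\eps_n)\le2\,\mathbb E\big(1-e^{-W^n_{2\tau_n}/\eps_n}\big)\le4\tau_n(\eps_n^{-p}+1)=4\tau_n^{1-p/\rho}+4\tau_n\to0.
$$
So Lemma \ref{digits} applies.

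Let $T$ be the semigroup of right translations on $L^1(\R)$. Then $T^\psi(t)$ is convolution with $\mu_t$, so $\|T^\psi(t)-T^\psi(t')\|=\|\mu_t-\mu_{t'}\|$. If $T^\psi$ were holomorphic, its derivative would have norm at most $C/t$ for $0<t\le1$. We would then have
\begin{equation}\label{contra}
\|\mu_{s\tau_n}-\mu_{\tau_n}\|\le C\log s,\qquad s\in(1,2],\ n\ge1.
\end{equation}
For $s$ close to $1$ this contradicts Lemma \ref{digits}.

(b) This time take $\tau_n=2^{(n+1)^2}$, and let $Z^0_t=Y_{t/4}$, independent of the $Y^{n,j}$. Choose positive integers $\eps_n$ inductively so that
$$
\P\Big(\sum_{0\le k<n}Z^k_{2\tau_n}\ge\eps_n\Big)\le\frac1n.
$$
The probability that some $Z^k$ with $k>n$ jumps before time $2\tau_n$ is at most $2\tau_n\sum_{k>n}k/\tau_k$, which tends to $0$. So Lemma \ref{digits} applies to $X=\sum_{n\ge0}Z^n$.

The process $X$ is an integer-valued compound Poisson process with jump rate $\Lambda=1/4+\sum n/\tau_n\le1/2$. Let $\nu$ be its L\'evy measure and $\psi$ its Laplace exponent. Put $f_0=1-\Lambda$ and $f_k=\nu(\{k\})$ for $k\ge1$. Then $f_0,f_1>0$, and $1-f(e^{-z})=\psi(z)\in\Sigma_{q\pi/2}$ on $\overline\HH$.

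Since $|\psi-\Lambda|\le\Lambda\le1/2$, we have $|\psi|^2\le\re\psi$. Therefore
$$
1-|1-\psi|\ge\tfrac12(1-|1-\psi|^2)\ge\tfrac12\re\psi\ge\tfrac12\cos(q\pi/2)\,|\psi|.
$$
This proves the two stated properties of $f$, the point $\zeta=0$ being covered by continuity.

Suppose that $f(S)$ were a Ritt operator, and put $B=1-f(S)$. Then $\lambda(\lambda+B)^{-1}$ would be uniformly bounded for $\re\lambda>0$, and so $e^{-tB}$ would be a bounded holomorphic semigroup \cite[Section 3.7]{ABHN}. But $e^{-tB}$ is convolution with $\mu_t$ on $\ell^1(\Z)$. Hence (\ref{contra}) would hold, again contradicting Lemma \ref{digits}.
\end{proof}

\section*{Appendix: Proof of Lemmas \ref{elem} and \ref{compact}}

\begin{proof}[Proof of Lemma \ref{elem}]
Since $\xi\in\A$, the series $E_y=\sum_{n\ge0}(-i\xi y)^n/(n+1)!$ converges in $\A$, locally uniformly in $y$. So $y\mapsto E_y$ is continuous, and $E_y=1-i\xi y/2+O(y^2)$ in $\A$ as $y\downarrow0$. From $E_y=(1-e^{-i\xi y})/(i\xi y)$ we get $\|E_y\|_\A\le2\|1/\xi\|_\A/y$.

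The functions $\ell$, $1-\ell$ and $w(y)=(1-(1+y)e^{-y})/y$ are continuous and strictly positive on $(0,\infty)$. As $y\downarrow0$, both $1-\ell(y)$ and $w(y)$ equal $y/2+O(y^2)$. As $y\to\infty$, both $\ell(y)$ and $w(y)$ are asymptotic to $1/y$. Each assertion of the lemma follows by comparing these expansions at $0$ and at $\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{compact}]
Given $\eta>0$, choose $K$ with $P(K,\infty)\le\eta$ for all $P\in\mathcal P$. The integrals $\int_{[0,K]}G\,dP$ lie in the closed convex hull of $G([0,K])\cup\{0\}$, which is compact by Mazur's theorem. They differ from $\int G\,dP$ by at most $\eta\sup_y\|G(y)\|_\A$ in norm. As $\eta$ is arbitrary, the set $\{\int G\,dP:P\in\mathcal P\}$ is totally bounded.
\end{proof}

\end{document}
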